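\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\mathrm e}
\newcommand{\EE}{\mathbb E}

\title{A simpler disproof of the El-Zahar--Erd\H{o}s conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must a graph of bounded clique number and very large chromatic number
have two disjoint vertex sets of large chromatic number that no edge
joins? Liu and Meng answered this question of El-Zahar and Erd\H{o}s
with graphs of arbitrarily large girth and chromatic number in which one
of any two such sets is \(6\)-colorable. We give a simpler proof of their
theorem. One application of Jensen's inequality replaces the blocks, size
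thresholds, and multiscale sparsity estimates of the earlier proofs, and
only the classical first-moment bounds for sparse random graphs are
needed.
\end{abstract}

\section{Introduction}

Graphs in this note are finite and simple. For a set \(X\) of vertices of
\(G\), we abbreviate \(\chi(G[X])\) to \(\chi_G(X)\). Disjoint vertex sets
\(A,B\) are \emph{anticomplete} when no edge has one end in each. A graph
has \emph{girth at least \(g\)} when it has no cycle shorter than \(g\).

By a theorem of El-Zahar and Erd\H{o}s~\cite{ElZaharErdos}, a graph
\(G\) whose chromatic number is large enough in terms of \(c\) and its
clique number has an anticomplete pair \(A,B\) with \(\chi_G(A)\ge3\) and
\(\chi_G(B)\ge c\). Their question was whether \(3\) can be raised to
\(c\). Nguyen, Scott, and Seymour~\cite{NSS} proved the variant in which
\(G[A]\) has large minimum degree instead. Liu and Meng~\cite{LiuMeng}
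then settled the question with the following theorem, and Chen and
Wang~\cite[Theorem~3.1]{ChenWang} gave a shorter proof of it in their
work on tournaments.

\begin{theorem}[Liu and Meng]
\label{thm:main}
Let \(d\ge1\) and \(g\ge4\) be integers. Some graph \(G\) of girth at
least \(g\) has \(\chi(G)\ge d\) and satisfies
\[
 \min\bigl(\chi_G(A),\chi_G(B)\bigr)\le 6
\]
whenever \(A\) and \(B\) are anticomplete in \(G\).
\end{theorem}

These graphs have no triangles, so the answer is no for clique number two
and \(c=7\).

Both earlier proofs divide the vertices into blocks and use a hierarchy
of size thresholds. Their main step is a sparsity estimate that handles
all the thresholds at once. Liu and Meng order the pairs of blocks and
bound, for each vertex set, the number of edges coming from pairs on
which it falls below the threshold. Chen and Wang attach weights to the
blocks, estimate an exponential moment of the degrees, and sum over all
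vectors of intersection sizes. The purpose of this note is to remove
that step, along with the blocks and thresholds.

We start from two facts about the random graph on \(N\) vertices with
edge probability \(D/N\). Anticomplete sets satisfy
\(|A||B|=O(N^2/D)\), and a set spanning average degree at least three has
size \(\Omega(N/D^3)\). The second fact goes back to
Erd\H{o}s~\cite{Erdos62}. Their proofs use only the expected number of
edges, so they apply to unequal edge probabilities once \(D\) is read as
an \emph{average} over the pairs concerned. The two facts conflict when
the average between \(A\) and \(B\) far exceeds the product of the cubes
of the averages inside \(A\) and inside \(B\). We place the vertices on a
line and arrange this inequality for any four points in order. Jensen's
inequality then gives it for any two sets, one to the left of the other.

This averaging argument is the new ingredient. The overall plan, with
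steeply varying probabilities, the two kinds of estimate, and three
colors on each side of a cut, is due to Liu and Meng. Making the
probability doubly exponential in a distance, and cutting where a prefix
first needs four colors, are ideas of Chen and Wang. Short cycles are
removed by the deletion method of Erd\H{o}s~\cite{Erdos59}. The proof
below does not rely on any result from these papers.

\section{A weighted interval construction}

Fix \(d\ge1\). For a positive integer \(n\), put \(N=4dn\) and
\([N]=\{1,\ldots,N\}\), and define a weight function on the integers by
\[
 w(s)=
 \begin{cases}
  (10d)^{7^{s/n}} & \text{if } s\ge n,\\
  0 & \text{if } s<n.
 \end{cases}
\]
Then \(w\) is nondecreasing, and for \(s\ge n\) we have
\(w(s)\ge(10d)^7\) and \(w(s+n)=w(s)^7\). For nonempty
\(X,Y\subseteq[N]\), define the average weights
\[
 D(X,Y)=\frac1{|X||Y|}\sum_{x\in X}\sum_{y\in Y}w(y-x),
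 \qquad D(X)=D(X,X).
\]
Terms with \(y\le x\) vanish. We write \(A<B\) if \(A,B\subseteq[N]\) are
nonempty and \(\max A<\min B\).

\begin{lemma}
\label{lem:average}
If \(A<B\), then \(D(A,B)\ge10^7D(A)^3D(B)^3\).
\end{lemma}

\begin{proof}
All \(a,a'\in A\) and \(b',b\in B\) satisfy
\begin{equation}
 w(b-a)\ge10^7\,w(a'-a)^3\,w(b-b')^3.
 \label{eq:points}
\end{equation}
Indeed, the right side is zero unless \(a'-a\) and \(b-b'\) are both at
least \(n\). In that case, let \(s\) be the larger of the two. As
\(a'<b'\), we have \(b-a\ge s+n\), so
\(w(b-a)\ge w(s)^7\ge10^7w(s)^6\), which gives \eqref{eq:points}.

Now choose \(a,a'\in A\) and \(b',b\in B\) uniformly and independently.
Taking expectations in \eqref{eq:points} and applying Jensen's inequality
to the cube, we get
\[
 D(A,B)\ge10^7\,\EE\bigl[w(a'-a)^3\bigr]\,\EE\bigl[w(b-b')^3\bigr]
 \ge10^7D(A)^3D(B)^3.\qedhere
\]
\end{proof}

We look for a graph \(H\) on \([N]\) with two properties, named after
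their counterparts in~\cite{LiuMeng}.
\begin{enumerate}
\item[(L)] If \(A<B\) are anticomplete, then \(D(A,B)|A||B|<2N^2\).
\item[(S)] If \(X\) is nonempty and spans at least \(3|X|/2\) edges, then
\(D(X)^3|X|>10^{-3}N\).
\end{enumerate}

\begin{lemma}
\label{lem:cut}
If \(H\) has properties \textup{(L)} and \textup{(S)}, then no two sets
of chromatic number at least \(7\) are anticomplete in \(H\).
\end{lemma}

\begin{proof}
Suppose that \(A,B\) are two such sets. Take the least \(z\) for which
\(A\cap[z]\) or \(B\cap[z]\) is not \(3\)-colorable, say \(A\cap[z]\).
By minimality, \(z\in A\) and \(B\cap[z]=B\cap[z-1]\) is \(3\)-colorable.
Since \(\chi_H(B)\ge7\), the set \(B\setminus[z]\) is not
\(3\)-colorable.

Choose minimal sets \(A'\subseteq A\cap[z]\) and
\(B'\subseteq B\setminus[z]\) that are not \(3\)-colorable. Each induces
minimum degree at least three, so \textup{(S)} applies to both. As
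\(A'<B'\), Lemma~\ref{lem:average} gives
\[
 D(A',B')|A'||B'|
 \ge10^7\cdot D(A')^3|A'|\cdot D(B')^3|B'|>10N^2,
\]
contrary to \textup{(L)}.
\end{proof}

\section{Random edges and deletion of short cycles}

On differences of elements of \([N]\), the function \(w\) is at most
\(W=(10d)^{7^{4d}}\), which does not depend on \(n\). The next lemma uses
nothing about \(w\) beyond \(0\le w\le W\) and its vanishing for
\(s\le0\).

\begin{lemma}
\label{lem:random}
Fix \(d\ge1\) and \(g\ge4\), and let \(n\ge W\) be sufficiently large.
Form \(H\) on \([N]\) by joining each pair \(x<y\) independently with
probability \(w(y-x)/N\). With positive probability, \textup{(L)} and
\textup{(S)} hold and at most \(n\) cycles of \(H\) are shorter than
\(g\).
\end{lemma}

\begin{proof}
Let \(A<B\) satisfy \(D(A,B)|A||B|\ge2N^2\). The expected number of edges
between them is \(D(A,B)|A||B|/N\ge2N\), so they are anticomplete with
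probability at most \(\ee^{-2N}\). Hence \textup{(L)} fails with
probability at most \(3^N\ee^{-2N}=o(1)\).

Next let \(|X|=m\ge1\) and \(D(X)^3m\le10^{-3}N\). The expected number of
edges in \(X\) is \(\mu=D(X)m^2/N\). Put \(q=\lceil3m/2\rceil\), so that
\[
 \left(\frac{\ee\mu}{q}\right)^3
 \le\left(\frac{2D(X)m}{N}\right)^3
 \le\left(\frac{m}{10N}\right)^2<1.
\]
By a union bound over sets of \(q\) pairs, \(X\) spans at least \(q\)
edges with probability at most
\(\mu^q/q!\le(\ee\mu/q)^q\le(m/(10N))^m\). Since
\(\binom Nm\le(\ee N/m)^m\), property \textup{(S)} fails with probability
at most \(\sum_{m\ge1}(\ee/10)^m<1/2\).

The expected number of \(\ell\)-cycles is at most
\(N^\ell(W/N)^\ell=W^\ell\). By Markov's inequality, more than \(n\)
cycles are shorter than \(g\) with probability at most \(gW^g/n=o(1)\).
For large \(n\), the three failure probabilities add up to less than one.
\end{proof}

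\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(H\) from Lemma~\ref{lem:random} and delete a vertex of every cycle
shorter than \(g\). This leaves an induced subgraph \(G\) of girth at
least \(g\) with at least \(N-n\ge3dn\) vertices. Because \(G\) is
induced, Lemma~\ref{lem:cut} shows that each of its anticomplete pairs
has a \(6\)-colorable side.

Suppose that \(G\) has an independent set of size \(3n\), and let \(A\)
and \(B\) be its first \(n\) and last \(n\) elements. Then \(b-a\ge n\)
for all \(a\in A\) and \(b\in B\), so
\[
 D(A,B)|A||B|\ge(10d)^7n^2\ge32d^2n^2=2N^2,
\]
contrary to \textup{(L)}. Thus every color class of \(G\) has fewer than
\(3n\) vertices, and \(\chi(G)\ge d\).
\end{proof}

\section*{Use of generative AI}
The proof and the text of this note were produced by Claude, an AI model
developed by Anthropic.

\begin{thebibliography}{9}

\bibitem{ChenWang}
G.~Chen and S.~Wang,
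Coloring, complete pairs, and domination in tournaments,
arXiv:2612.23355 (2026).

\bibitem{ElZaharErdos}
M.~El-Zahar and P.~Erd\H{o}s,
On the existence of two non-neighboring subgraphs in a graph,
\emph{Combinatorica} \textbf{5} (1985), 295--300.

\bibitem{Erdos59}
P.~Erd\H{o}s,
Graph theory and probability,
\emph{Canad. J. Math.} \textbf{11} (1959), 34--38.

\bibitem{Erdos62}
P.~Erd\H{o}s,
On circuits and subgraphs of chromatic graphs,
\emph{Mathematika} \textbf{9} (1962), 170--175.

\bibitem{LiuMeng}
C.~Liu and B.~Meng,
A disproof of the El-Zahar--Erd\H{o}s conjecture,
arXiv:2611.24735 (2026).

\bibitem{NSS}
T.~Nguyen, A.~Scott, and P.~Seymour,
On a problem of El-Zahar and Erd\H{o}s,
\emph{J. Combin. Theory Ser.~B} \textbf{165} (2024), 211--222.

\end{thebibliography}

\end{document}
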